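\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Tr}{Tr}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Jc{\mathcal{J}}
\def\Lc{\mathcal{L}}
\def\Mc{\mathcal{M}}
\def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\fl{\lfloor s\rfloor}
\def\ep{\hbox{ }\hfill$\Box$\par\medskip}
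\def\epR{\hbox{ }\hfill$\lozenge$}
\allowdisplaybreaks

\begin{document}

\title{BSDE Representation without Convexity for Fully Nonlinear Equations\\
and Zero-Sum Games of Infinite-Dimensional Jump-Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a non-linear Feynman-Kac formula for fully nonlinear parabolic equations whose Hamiltonian is neither convex nor concave. The underlying process is a path-dependent, possibly degenerate jump-diffusion in a Hilbert space, and the Hamiltonian is a general monotone function of its controlled generators. We introduce a backward stochastic differential equation with constrained jumps, posed under a single probability measure, and show that it has a unique solution. This solution is the limit of ordinary BSDEs whose driver is the nonlinearity itself, evaluated at the rescaled jump component. The formula represents the viscosity solution to $\partial_tu+F(t,x,Du,D^2u)=0$ for every Lipschitz, degenerate elliptic $F$. It also represents the lower and upper values of zero-sum games in which both players control drift, diffusion and jumps, and shows that such games have a value under Isaacs' condition. Finally, we penalize the two players separately and determine all the limits: there is one for each asymptotic ratio of the two penalties, and they fill the interval between the lower and the upper value.
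\end{abstract}

\noindent{\bf Keywords:} Backward stochastic differential equations, randomization method, non-convex Hamiltonians, zero-sum stochastic differential games, infinite-dimensional path-dependent SDEs.

\medskip
\noindent{\bf 2020 Mathematics Subject Classification:} 60H10, 60H15, 60H30, 91A15, 49L25.

\section{Introduction}

Let $X$ be a controlled process with values in a real separable Hilbert space $H$, given as the mild solution to
\begin{equation}\label{SDE}
dX_t=AX_t\,dt+b_t(X,\alpha_t)\,dt+\sigma_t(X,\alpha_t)\,dW_t+\int_U\gamma_t(X,\alpha_t,z)\,\tilde\pi(dt\,dz),\qquad X_0=x_0 .
\end{equation}
Here $W$ is a cylindrical Brownian motion, $\tilde\pi$ is a compensated Poisson random measure, and $\alpha$ takes values in a compact set $\Lambda$. The coefficients may depend on the past of $X$, and no ellipticity is required. Write $\Lc^a$ for the generator associated with the action $a$. Our subject is the probabilistic representation of the equation which reads formally
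\begin{equation}\label{PDE}
\partial_tv+\Phi_t\big(x,\;a\mapsto\Lc^av(t,x)+f_t(x,a)\big)=0,\qquad v(T,\cdot)=g,
\end{equation}
where $\Phi_t(x,\cdot)$ is a monotone functional on $C(\Lambda)$ that commutes with constants. The choice $\Phi=\max$ gives the Hamilton-Jacobi-Bellman equation, and $\Phi=\max\min$ gives the Isaacs equation. Every equation $\partial_tv+F(t,x,Dv,D^2v)=0$ with $F$ Lipschitz and degenerate elliptic has this form as well.

The representation of semilinear equations by Backward Stochastic Differential Equations (BSDEs) goes back to Pardoux and Peng \cite{PP}. Cheridito, Soner, Touzi and Victoir \cite{CSTV} introduced second-order BSDEs for fully nonlinear equations, but their existence result presupposes a smooth solution of the PDE. The general existence theories that followed are for convex Hamiltonians. This is the case for \cite{STZ}, and for the randomization method of Kharroubi and Pham \cite{KP} and Fuhrman and Pham \cite{FP}, surveyed in \cite{Fu}. Bandini, Confortola and Cosso \cite{BCC}, whose work is our starting point, carried the latter method to the dynamics \eqref{SDE}. They replace the control by a pure jump process $I$, driven by an independent Poisson random measure $\theta$, and identify the value with the minimal solution to a BSDE whose jump component is constrained to be non-positive.

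Convexity is used in these theories at a basic level: it makes the value process a supermartingale. For games this property is lost, and Pham and Zhang \cite{PZ} point to the extension of second-order BSDEs to non-convex generators as the missing tool. BSDE representations are known when the players act only on the drift \cite{HL}, for controller-and-stopper games \cite{CCP,Pe26}, and for games of impulse control \cite{Pe24}. Possama\"i, Touzi and Zhang \cite{PTZ} combine path-dependent PDEs with second-order BSDEs to study games in weak formulation. We know of no BSDE representation for a general non-convex equation, even in finite dimension and without jumps. The usual form of the answer cannot be retained either, since the solution along the randomized process need not be a semimartingale (Remark \ref{R:semi}).

We keep the randomized forward process of \cite{BCC}, and consider the equation
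\begin{equation}\label{intro_n}
\begin{split}
Y^n_t=g(X)&+\int_t^T\Big(f_s(X,I_s)+\Phi_s\big(X,nR^n_s\big)\Big)ds-\int_t^T\!\!\int_\Lambda R^n_s(a)\,\theta(ds\,da)\\
&-\int_t^TZ^n_s\,dW_s-\int_t^T\!\!\int_UL^n_s(z)\,\tilde\pi(ds\,dz).
\end{split}
\end{equation}
The heuristic behind it is that the rescaled jump $nR^n_s(a)$ measures the change in $\Lc^\cdot v+f$ when the action moves from $I_s$ to $a$. Thus the jump component carries the second-order information, and the nonlinearity can be applied to it directly. We prove the following results.
\begin{enumerate}
\item[1)] $Y^n_t$ converges almost surely. The limit is the unique solution to a BSDE with constrained jumps in which $n$ does not appear (Theorem \ref{T:main}). For $\Phi=\max$ it is the minimal solution of \cite{BCC}.
\item[2)] For $\Phi=\max\min$ and $\Phi=\min\max$, the limit at time $0$ is the lower and the upper value of the zero-sum game with dynamics \eqref{SDE}. These agree under Isaacs' condition (Theorem \ref{T:game}). The existence of a value is due to Fleming and Souganidis \cite{FS} for diffusions in $\R^d$; see \cite{BHL} for jumps and \cite{FN} for a class of stochastic PDEs.
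\item[3)] If the two players are randomized separately and penalized as in \cite{BCC}, with penalties $n$ and $m$, the solutions converge whenever $n/m\to\kappa\in[0,\infty]$. The limit moves continuously from the lower value ($\kappa=0$) to the upper value ($\kappa=\infty$), and its Hamiltonian is the value of an ergodic game (Theorem \ref{T:double}). Intermediate Hamiltonians arise by a different mechanism in \cite{HS}.
\item[4)] In the finite-dimensional Markovian case the limit is $u(t,X_t)$, with $u$ the viscosity solution to \eqref{PDE} (Theorem \ref{T:Markov}). This gives a Feynman-Kac formula for every Lipschitz, degenerate elliptic $F$ (Corollary \ref{C:allF}).
\end{enumerate}

All four results come from one duality theorem (Theorem \ref{T:key}), which traps the solution between two ordinary control problems. In each of them a price is quoted for every action, and is revised at finitely many dates. The idea of letting a player announce the derivatives of the solution comes from Kohn and Serfaty \cite{KS}; for min-max formulae for general $F$ see also \cite{Ka}. We reduce the theorem to finite dimension by freezing the path, in the spirit of \cite{ETZ,BLT}, and there we use the method of Barles and Souganidis \cite{BS}. No comparison principle on $H$ or on path space is needed. The correctors in Lemmas \ref{L:squeeze} and \ref{L:cell} are probabilistic versions of the perturbed test functions of Evans \cite{Ev}.

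Our hypotheses are stronger than those of \cite{BCC} in four respects: the data are bounded, they have some continuity in time and for the Skorokhod topology, the semigroup is contractive, and $\Lambda$ is compact. The last condition cannot simply be dropped for games (Remark \ref{R:compact}). We do not treat Hamiltonians depending on $v$ itself. The identification with a viscosity solution is proved only in the setting of 4).

Section \ref{S:not} contains notations and assumptions. In Section \ref{S:control} we formulate the control problems with prices and prove the duality theorem. Section \ref{S:BSDE} is devoted to the BSDE, Section \ref{S:games} to zero-sum games, and Section \ref{S:Markov} to the Markovian case.

\section{Notations and assumptions}\label{S:not}

Let $H$ and $\Xi$ be real separable Hilbert spaces, $U$ a Borel space with a $\sigma$-finite measure $\lambda_\pi$, and $\Lambda$ a compact metric space. Fix $T>0$ and $x_0\in H$. We give $\D=D([0,T];H)$ the Skorokhod topology and set $x_t^*=\sup_{s\le t}|x(s)|$. The Skorokhod distance $d$ is dominated by the uniform one, and so is the usual complete metric on $\D$. The coefficients of \eqref{SDE} are collected in a map $B=(b,\sigma,\gamma)$ with values in the Hilbert space
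\[
\mathsf E=H\times L_2(\Xi;H)\times L^2(U,\lambda_\pi;H).
\]
Bounded operators on $H$ act on $\mathsf E$ by left composition in each component.

We call $\Phi\colon C(\Lambda)\to\R$ an \emph{aggregator} if
\begin{equation}\label{agg}
\Phi(\ell)-\Phi(\ell')\ \le\ \max_\Lambda(\ell-\ell'),\qquad \ell,\ell'\in C(\Lambda).
\end{equation}
Equivalently, $\Phi$ is non-decreasing and $\Phi(\ell+c)=\Phi(\ell)+c$ for constants $c$. For two aggregators we write $\|\Phi-\Phi'\|=\sup_\ell|\Phi(\ell)-\Phi'(\ell)|$. We fix a dense sequence $(\chi_i)_{i\ge0}$ in $C(\Lambda)$ with $\chi_0=0$.

The data are Borel maps $B\colon[0,T]\times\D\times\Lambda\to\mathsf E$, $f\colon[0,T]\times\D\times\Lambda\to\R$, $g\colon\D\to\R$, and aggregators $\Phi_t(x)=\Phi_t(x,\cdot)$ depending on $(t,x)$ in a Borel way. Throughout the paper we impose the following assumptions, where $C_0$ is a constant and $\rho\in L^2(U,\lambda_\pi)$.

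\medskip
\noindent{\bf (A)}
\begin{itemize}
\item[(i)] $A$ generates a strongly continuous semigroup of contractions on $H$.
\item[(ii)] $|b|$, $|\sigma|_{L_2(\Xi;H)}$, $|f|$, $|\Phi_t(x,0)|$ and $\|\Phi_t(0)-\Phi_0(0)\|$ are bounded by $C_0$, and $|\gamma_t(x,a,\cdot)|\le\rho$.
\item[(iii)] For all $t,x,x',a$,
\[
|B_t(x,a)-B_t(x',a)|+|f_t(x,a)-f_t(x',a)|+\|\Phi_t(x)-\Phi_t(x')\|\le C_0\,(x-x')^*_t .
\]
\item[(iv)] $B_t(x,\cdot)$ and $f_t(x,\cdot)$ are continuous on $\Lambda$ for all $(t,x)$. For each $x\in\D$ and almost every $t$, the maps $B$ and $f$ are continuous at every point of $\{(t,x)\}\times\Lambda$, and $\|\Phi_s(x')-\Phi_t(x)\|\to0$ as $(s,x')\to(t,x)$.
\item[(v)] $g$ is bounded and continuous.
\end{itemize}
Condition (iv) allows dependence on the current state, on delayed values, on running maxima and on integrals of the path. The \emph{Hamiltonian} is
\begin{equation}\label{Ham}
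F_t(x;p,M,\psi)=\Phi_t\Big(x,\ \langle b,p\rangle+\tfrac12\Tr(\sigma\sigma^*M)+\int_U\psi(\gamma(z))\,\lambda_\pi(dz)+f\Big),
\end{equation}
where $b,\sigma,\gamma,f$ are evaluated at $(t,x,\cdot)$. Here $p\in H$, $M$ is symmetric of finite rank, and $\psi\colon H\to\R$ is Lipschitz and vanishes near $0$. The letter $C$ denotes constants that may change from line to line.

\section{Stochastic optimal control problems with prices}\label{S:control}

\subsection{Formulation of the control problems}

A \emph{control system} is a filtered probability space satisfying the usual conditions and carrying three objects: a cylindrical Brownian motion $W$ on $\Xi$ and a Poisson random measure $\pi$ with compensator $\lambda_\pi(dz)dt$, both relative to the filtration, and a progressive $\Lambda$-valued process $\alpha$. We denote it simply by $\alpha$, and $\sup_\alpha$ is taken over all control systems. Progressive integrands are identified with their predictable versions.

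For a bounded progressive $\mathsf E$-valued process $\Gamma=(\Gamma^1,\Gamma^2,\Gamma^3)$, set
\begin{gather*}
S_t(\Gamma)=\int_0^t\Gamma^1_s\,ds+\int_0^t\Gamma^2_s\,dW_s+\int_0^t\!\!\int_U\Gamma_s^3(z)\,\tilde\pi(ds\,dz),\\
\Jc_t(\Gamma)=e^{tA}x_0+\int_0^te^{(t-s)A}\,dS_s(\Gamma).
\end{gather*}
By the maximal inequality for contraction semigroups \cite{HaSe}, $\Jc(\Gamma)$ has a c\`adl\`ag version and
\begin{equation}\label{max}
\E\Big[\sup_{s\le t}|\Jc_s(\Gamma)-\Jc_s(\Gamma')|^2\Big]\le C\,\E\int_0^t|\Gamma_s-\Gamma'_s|^2ds .
\end{equation}
Hence \eqref{SDE} has a unique mild solution $X^\alpha=\Jc(B(X^\alpha,\alpha))$. The Picard iterates converge to it in mean square for the uniform norm, uniformly in $\alpha$, and $\sup_\alpha\E|(X^\alpha)^*_T|^2<\infty$.

A \emph{price process} is an adapted $C(\Lambda)$-valued process $\ell$ which takes finitely many values and is constant on each interval $[s_j,s_{j+1})$ of a deterministic partition of $[0,T]$. The corresponding gain from time $t$ is the bounded random variable
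\begin{equation}\label{gain}
G_t(\alpha,\ell)=g(X^\alpha)+\int_t^T\Big(f_s(X^\alpha,\alpha_s)+\Phi_s(X^\alpha,\ell_s)-\ell_s(\alpha_s)\Big)ds .
\end{equation}
The controller thus pays $\ell_s(a)$ per unit time for using the action $a$, and receives $\Phi_s(X^\alpha,\ell_s)$ in compensation. We shall construct prices for which no control gains much more than a certain number, and other prices for which no control gains much less than the same number.

\subsection{The finite-dimensional case}

On an interval $[t',t'']$ we consider the following situation.

\medskip
\noindent{\bf (A$_{\rm F}$)} $H=\R^d$ and $A=0$. The maps $B,f,\Phi$ depend on the path only through its current value $y$, satisfy {\bf (A)}-(ii)-(iii), and are jointly continuous (for $\|\cdot\|$ in the case of $\Phi$). Moreover, $\gamma$ vanishes for $z$ outside a fixed set of finite $\lambda_\pi$-measure.

\medskip
\noindent In this case the state process is denoted by $\eta$. For $w$ bounded and Lipschitz on $\R^d$, define an element of $C(\Lambda)$ by
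\[
\mathsf h_t(y;p,M,w)=b\cdot p+\tfrac12\Tr(\sigma\sigma^*M)+\int_U\big(w(y+\gamma)-w(y)-p\cdot\gamma\big)\lambda_\pi(dz)+f,
\]
with coefficients evaluated at $(t,y,\cdot)$. Equation \eqref{PDE} becomes
\begin{equation}\label{PDEfd}
\partial_tu+\Phi_t\big(y,\mathsf h_t(y;Du,D^2u,u(t,\cdot))\big)=0\ \text{ on }(t',t'')\times\R^d,\qquad u(t'',\cdot)=\varphi .
\end{equation}
Let $\Uc$ be the class of bounded, uniformly continuous functions on $[t',t'']\times\R^d$ that are Lipschitz in $y$, uniformly in $t$. Viscosity solutions in $\Uc$ are defined as usual: derivatives are replaced by those of a smooth function touching $u$ locally, and $u$ itself is kept in the integral.

\begin{Proposition}\label{P:fd}
Assume {\bf (A$_{\rm F}$)} and let $\varphi$ be bounded and Lipschitz. Then \eqref{PDEfd} has a unique viscosity solution $u\in\Uc$. For $J\ge1$, put $s_j=t'+j(t''-t')/J$. There exist Borel maps $\mathfrak l^\pm_j\colon\R^d\to C(\Lambda)$ with finite range, and uniformly bounded continuous functions $r_J\ge0$ tending to $0$ locally uniformly as $J\to\infty$, with the following property. On any control system, let $\eta$ solve the state equation from a square-integrable $\Fc_{t'}$-measurable value, and let $\ell^\pm_s=\mathfrak l_j^\pm(\eta_{s_j})$ on $[s_j,s_{j+1})$. Then
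\begin{equation}\label{fdineq}
\pm\,\E\Big[\varphi(\eta_{t''})+\int_{t'}^{t''}\!\!\big(f_s(\eta_s,\alpha_s)+\Phi_s(\eta_s,\ell^\pm_s)-\ell^\pm_s(\alpha_s)\big)ds-u(t',\eta_{t'})\,\Big|\,\Fc_{t'}\Big]\le r_J(\eta_{t'}).
\end{equation}
\end{Proposition}
\textbf{Proof.}
\emph{Step 1. Uniqueness.} Let $u_1,u_2\in\Uc$ be solutions with $u_1>u_2$ somewhere, and write $\langle y\rangle=(1+|y|^2)^{1/2}$. For a small fixed $\delta>0$ and all small $\beta,\vartheta>0$, the function
\[
u_1(t,y)-u_2(t,y')-\frac{|y-y'|^2}{2\vartheta}-\beta\langle y\rangle-\beta\langle y'\rangle-\delta(t''-t)-\frac{\delta}{t-t'}
\]
has a maximum point $(t,y,y')$ with $t'<t<t''$ and $|y-y'|\le C\vartheta$. Put $p=(y-y')/\vartheta$. The parabolic theorem of sums \cite[Theorem 8.3]{CIL} gives numbers $q_1-q_2\le-\delta$ and matrices with $M_1\xi\cdot\xi-M_2\xi'\cdot\xi'\le3|\xi-\xi'|^2/\vartheta$ for all $\xi,\xi'$, such that
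\[
q_1+\Phi_t(y,\mathsf h_1)\ \ge\ 0\ \ge\ q_2+\Phi_t(y',\mathsf h_2),
\]
where
\begin{align*}
\mathsf h_1&=\mathsf h_t\big(y;p+\beta D\langle y\rangle,M_1+\beta D^2\langle y\rangle,u_1(t,\cdot)\big),\\
\mathsf h_2&=\mathsf h_t\big(y';p-\beta D\langle y'\rangle,M_2-\beta D^2\langle y'\rangle,u_2(t,\cdot)\big).
\end{align*}
Let $\gamma,\gamma'$ be the jump coefficients at $y,y'$. Comparing the maximum with the value at $(t,y+\gamma,y'+\gamma')$, we see that the integrand in $\mathsf h_1$ exceeds that in $\mathsf h_2$ by at most $|\gamma-\gamma'|^2/(2\vartheta)+C\beta\rho^2$. With {\bf (A)}-(iii), this gives $\mathsf h_1-\mathsf h_2\le C(\vartheta+\beta)$ on $\Lambda$. By \eqref{agg} we obtain $\delta\le C(\vartheta+\beta)$, which is false for small $\vartheta,\beta$.

\smallskip
\emph{Step 2. A monotone scheme.} Let $h=(t''-t')/J$. For $w$ bounded and Lipschitz, and with $\eta_{s_j}=y$, define
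\[
\Tc_j^\ell w(y)=\sup_\alpha\E\Big[w(\eta_{s_{j+1}})+\int_{s_j}^{s_{j+1}}\!\!\big(f_s(\eta_s,\alpha_s)+\Phi_s(\eta_s,\ell)-\ell(\alpha_s)\big)ds\Big],\qquad
\Tc_jw=\min_{i\le J}\Tc_j^{\chi_i}w .
\]
Set $u^J(s_J,\cdot)=\varphi$ and $u^J(s_j,\cdot)=\Tc_ju^J(s_{j+1},\cdot)$. The operator $\Tc_j$ is monotone and commutes with constants. Moreover,
\begin{equation}\label{Tbound}
\inf_\alpha\E[w(\eta_{s_{j+1}})]-Ch\ \le\ \Tc_jw(y)\ \le\ \sup_\alpha\E[w(\eta_{s_{j+1}})]+Ch .
\end{equation}
For the upper bound use $\chi_0=0$. For the lower bound use a constant action minimizing $\ell$, together with $\Phi(\ell)-\min\ell\ge\Phi(0)$. Thus the $u^J$ are uniformly bounded.

Two solutions driven by the same control satisfy $\E|\eta_s-\eta'_s|^2\le e^{C(s-s_j)}|y-y'|^2$. Therefore ${\rm Lip}(\Tc_j^\ell w)\le e^{Ch}({\rm Lip}(w)+Ch)$ for every $\ell$, and the $u^J$ are uniformly Lipschitz in $y$. If $w$ is the mollification of $u^J(s_k,\cdot)$ at scale $\eps\le1$, then \eqref{Tbound} and It\^o's formula give $|\Tc_jw-w|\le Ch/\eps$ for all $j$. Hence $|u^J(s_j,\cdot)-u^J(s_k,\cdot)|\le C\eps+C(s_k-s_j)/\eps$ for $j<k$. After linear interpolation in time, every subsequence of $(u^J)$ therefore has a locally uniform limit point $u\in\Uc$, with $u(t'',\cdot)=\varphi$.

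\smallskip
\emph{Step 3. Convergence.} Let $\zeta$ be smooth and bounded, with bounded derivatives. Put $\ell^\zeta=\partial_t\zeta+\mathsf h_t(y;D\zeta,D^2\zeta,\zeta(t,\cdot))$, evaluated at $(t,y)=(s_j,y)$. By It\^o's formula,
\[
\frac{\Tc_j^\ell\zeta(s_{j+1},\cdot)(y)-\zeta(s_j,y)}h=\Phi_{s_j}(y,\ell)+\max_\Lambda(\ell^\zeta-\ell)+o(1),
\]
uniformly in $\ell$ and locally uniformly in $(s_j,y)$. By \eqref{agg}, the sum of the first two terms on the right lies between $\Phi_{s_j}(y,\ell^\zeta)$ and $\Phi_{s_j}(y,\ell^\zeta)+2\|\ell-\ell^\zeta\|_\infty$. Since $(\chi_i)$ is dense, it follows that, locally uniformly,
\begin{equation}\label{consist}
\frac{\Tc_j\zeta(s_{j+1},\cdot)(y)-\zeta(s_j,y)}h=\Phi_{s_j}(y,\ell^\zeta)+o(1).
\end{equation}

Suppose that $u-\zeta$ has a strict local maximum, equal to $0$, at an interior point $(t,y)$. Gluing $\zeta$ to mollifications of $u$, we find uniformly bounded smooth functions $\zeta_k\to u$, locally uniformly, with the following properties: $\zeta_k=\zeta$ near $(t,y)$; $\zeta_k>u$ except at $(t,y)$; and outside a compact set $\zeta_k$ is a constant larger than $1+\sup_J\|u^J\|_\infty$. Along the subsequence, $u^J-\zeta_k$ attains its maximum over $\{s_j\}\times\R^d$ at points tending to $(t,y)$. At those points $\Tc_j\zeta_k(s_{j+1},\cdot)\ge\zeta_k(s_j,\cdot)$, by monotonicity. So \eqref{consist} yields
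\[
\partial_t\zeta(t,y)+\Phi_t\big(y,\mathsf h_t(y;D\zeta,D^2\zeta,\zeta_k(t,\cdot))\big)\ge0 .
\]
As $k\to\infty$ the integral term converges uniformly in $a$, because $|\gamma|\le\rho$ and only a set of finite measure is involved. Hence $u$ is a subsolution. It is a supersolution by the symmetric argument. By Step 1, the whole sequence $u^J$ converges locally uniformly to $u$.

\smallskip
\emph{Step 4. Proof of \eqref{fdineq}.} Let $\mathfrak l_j^+(y)$ be the first $\chi_i$ attaining the minimum in $\Tc_ju^J(s_{j+1},\cdot)(y)$. On any control system, the $\Fc_{s_j}$-conditional expectation of the bracket defining $\Tc_j^\ell w$ is at most $\Tc_j^\ell w(\eta_{s_j})$. Indeed, conditioning on an event of $\Fc_{s_j}$ produces a control system after time $s_j$. This proves the claim when $\eta_{s_j}$ takes finitely many values, and the general case follows from the Lipschitz estimates. Summing over $j$, we get \eqref{fdineq} with the sign $+$ and error $|u^J-u|(t',\cdot)$.

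The function $-u$ solves \eqref{PDEfd} with $f,\varphi,\Phi$ replaced by $-f$, $-\varphi$ and $\ell\mapsto-\Phi(-\ell)$. The result for these data provides $-\mathfrak l_j^-$. We let $r_J$ be the sum of the two errors.
\ep

\subsection{Reduction to finite dimension}

Choose an orthonormal basis of $H$ contained in the domain of $A$, and let $P_N$ be the projection on its first $N$ vectors. Let $\tau_N(\xi)=(1-\frac1{N|\xi|})^+\xi$, a $1$-Lipschitz map of $H$ that vanishes for $|\xi|\le1/N$. Define
\[
Q_N(b,\sigma,\gamma)=\big(P_Nb,\,P_N\sigma,\,\tau_N\circ P_N\gamma\big).
\]
The maps $Q_N$ are $1$-Lipschitz on $\mathsf E$ and converge pointwise to the identity, hence uniformly on compact sets. For a partition $\Pi=\{0=t_0<\dots<t_{\bar k}=T\}$ with mesh $|\Pi|$, let $\fl$ be the last point of $\Pi$ not exceeding $s$, and put $x^\Pi(s)=x(\fl)$. Recall that $d(x^\Pi,x)\to0$ as $|\Pi|\to0$, uniformly on compact subsets of $\D$ (see \cite[Section 12]{Bi}).

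\begin{Lemma}\label{L:tight}
The laws of $X^\alpha$, as $\alpha$ ranges over all control systems, form a tight family on $\D$.
\end{Lemma}
\textbf{Proof.}
A family that can be approximated by tight families, in probability for the uniform norm and uniformly over its members, is tight. By Picard iteration, it is therefore enough to show that if a family of adapted processes $(\Theta^\alpha)$ is tight, so is the family $\Jc(\Gamma^\alpha)$, where $\Gamma^\alpha=B(\Theta^\alpha,\alpha)$.

If $x_N\to x$ in $\D$, then {\bf (A)}-(iv) and the compactness of $\Lambda$ give $\sup_a|B_s(x_N,a)-B_s(x,a)|\to0$ for almost every $s$. Also, $B_s(x,\Lambda)$ is compact in $\mathsf E$. Thus $\int_0^T\sup_a|({\rm Id}-P_N)B_s(x,a)|^2ds\to0$, boundedly and uniformly for $x$ in compact sets. By \eqref{max}, it suffices to prove that $\Jc(P_N\Gamma^\alpha)$ is tight for fixed $N$.

The finite-dimensional processes $S=S(P_N\Gamma^\alpha)$ satisfy $\E|S_{\tau'}-S_\tau|^2\le C\,\E[\tau'-\tau]$ for stopping times $\tau\le\tau'$, so they are tight by Aldous' criterion. Finally,
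\[
\Jc_t(P_N\Gamma^\alpha)=e^{tA}x_0+S_t+\int_0^te^{(t-s)A}AS_s\,ds
\]
is a continuous function of $S$ for the Skorokhod topology.
\ep

We now freeze the coefficients. For $y=(y^0,\dots,y^{\bar k-1})\in(P_NH)^{\bar k}$, define the step path
\[
\bar x(y)(s)=e^{t_kA}x_0+\sum_{j<k}e^{(t_k-t_j)A}y^j\qquad\text{when }\fl=t_k .
\]
Given a control system, let $\eta^\alpha$ start from $0$ and evolve as follows. On $[t_k,t_{k+1}]$ only its $k$-th block moves, with coefficients $Q_NB_{t_k}(\bar x(y),a)$. These depend only on $y^0,\dots,y^{k-1}$, and their jump part vanishes outside $\{\rho>1/N\}$. Together with $f_{t_k}(\bar x(y),a)$ and $\Phi_{t_k}(\bar x(y))$, they satisfy {\bf (A$_{\rm F}$)} on $[t_k,t_{k+1}]$. Put $\bar X^\alpha=\bar x(\eta_T^\alpha)$. Finally, let $g_N(x)=\inf_{x'}\{g(x')+Nd(x,x')\}$. This function is bounded and Lipschitz, and $g_N(x_N)\to g(x)$ whenever $x_N\to x$.

\begin{Lemma}\label{L:approx}
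Define
\[
e_0^\alpha=|g_N(\bar X^\alpha)-g(X^\alpha)|+\int_0^T\!\Big(\sup_a|f_{\fl}(\bar X^\alpha,a)-f_s(X^\alpha,a)|+\|\Phi_{\fl}(\bar X^\alpha)-\Phi_s(X^\alpha)\|\Big)ds .
\]
Then $\sup_\alpha\E[e_0^\alpha]\to0$ as $N\to\infty$ and $|\Pi|\to0$.
\end{Lemma}
\textbf{Proof.}
For $x\in\D$, set
\begin{align*}
\Delta(x)=\int_0^T\Big(&\sup_a\big|e^{(s-\fl)A}Q_NB_{\fl}(x^\Pi,a)-B_s(x,a)\big|^2\\
&+\sup_a|f_{\fl}(x^\Pi,a)-f_s(x,a)|+\|\Phi_{\fl}(x^\Pi)-\Phi_s(x)\|\Big)ds .
\end{align*}
The integrand is at most $C(1+x^*_T)$. Let $x_j\to x$, $N_j\to\infty$ and $|\Pi_j|\to0$. Then $x_j^{\Pi_j}\to x$, so the integrand at $x_j$ tends to $0$ for almost every $s$, by {\bf (A)}-(iv) and the compactness of $B_s(x,\Lambda)$. Thus $\Delta\to0$ uniformly on compact sets. Lemma \ref{L:tight} and the second moment bound give $\sup_\alpha\E\Delta(X^\alpha)\to0$.

Drop the index $\alpha$. By the semigroup property, $\bar X=\Jc(\bar\Gamma)^\Pi$, where $\bar\Gamma_s=e^{(s-\fl)A}Q_NB_{\fl}(\bar X,\alpha_s)$. Hence \eqref{max} and {\bf (A)}-(iii) yield
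\[
\E\big|(\bar X-X^\Pi)^*_t\big|^2\le C\int_0^t\E\big|(\bar X-X^\Pi)^*_s\big|^2ds+C\,\E\Delta(X).
\]
By Gronwall's lemma, $\E|(\bar X-X^\Pi)_T^*|^2\to0$ uniformly in $\alpha$. The integral in $e_0$ is at most $\Delta(X)+C(\bar X-X^\Pi)^*_T$. Moreover $d(\bar X,X)\to0$ in probability, uniformly in $\alpha$. By tightness, this takes care of the first term in $e_0$.
\ep

A \emph{price rule} consists of a finite-dimensional controlled process $\eta^\alpha$ as above, a partition $(s_j)$, and Borel maps $\mathfrak l_j$ with finite range in $C(\Lambda)$. It assigns to each control system the price process $\ell_s[\alpha]=\mathfrak l_j(\eta^\alpha_{s_j})$, $s\in[s_j,s_{j+1})$. Pathwise uniqueness has two consequences.
\begin{itemize}
\item[(P1)] For given noise, the price on $[s_j,s_{j+1})$ is determined by the control on $[0,s_j)$.
\item[(P2)] The processes $X^\alpha$, $\eta^\alpha$, $\ell[\alpha]$ are unchanged by an absolutely continuous change of probability under which we still have a control system.
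\end{itemize}

\begin{Theorem}\label{T:key}
Let $t\in[0,T)$ and $\eps>0$. There exist two price rules $\ell^+,\ell^-$ built on the same process $\eta^\alpha$, a bounded Lipschitz function $\upsilon$, and a fixed Borel function $e^\alpha\ge0$ of $(X^\alpha,\eta^\alpha)$, such that on every control system $\E[e^\alpha]\le\eps$ and
\begin{equation}\label{key}
\E\big[G_t(\alpha,\ell^+[\alpha])-e^\alpha\,\big|\,\Fc_t\big]\ \le\ \upsilon(\eta^\alpha_t)\ \le\ \E\big[G_t(\alpha,\ell^-[\alpha])+e^\alpha\,\big|\,\Fc_t\big].
\end{equation}
If $\Phi$ and $\Phi'$ have the same Hamiltonian \eqref{Ham}, the same $\eta^\alpha$ and $\upsilon$ can be used for both.
\end{Theorem}
\textbf{Proof.}
Choose $N$ and $\Pi\ni t$ such that $\sup_\alpha\E[e_0^\alpha]\le\eps/2$. Starting from the terminal value $g_N\circ\bar x$, apply Proposition \ref{P:fd} to the frozen data on each interval $[t_k,t_{k+1}]\subset[t,T]$, going backward in $k$. We obtain a function $u$, price maps, and errors $r_J^k$. Set $\upsilon=u(t,\cdot)$, and take the prices equal to $0$ before time $t$. The second moments of $\eta^\alpha$ are bounded uniformly in $\alpha$. So, for $J$ large,
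\[
e^\alpha:=e_0^\alpha+\sum_{t\le t_k<T}r_J^k(\eta^\alpha_{t_k})
\]
satisfies $\E[e^\alpha]\le\eps$ for all $\alpha$. For any price process, the gain computed with the frozen data differs from $G_t$ by at most $e_0^\alpha$. Adding the inequalities \eqref{fdineq} therefore gives \eqref{key}.

For the last assertion, choose $N$ and $\Pi$ suitable for both aggregators. On $[t_k,t_{k+1}]$ the nonlinearity in \eqref{PDEfd} equals $F_{t_k}(\bar x(y);p,P_NMP_N,\psi)$. Here $p$ and $M$ are the derivatives in the $k$-th block, and
\[
\psi(\xi)=u\big(s,y+\iota_k\tau_N(P_N\xi)\big)-u(s,y)-\langle p,\tau_N(P_N\xi)\rangle,
\]
with $\iota_k$ the injection of that block. This $\psi$ is Lipschitz and vanishes near $0$. So the equations for $\Phi$ and $\Phi'$ coincide, and so do their solutions.
\ep

\section{BSDE with constrained jumps and non-convex generator}\label{S:BSDE}

\subsection{The randomized setting}

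Fix $\bar a\in\Lambda$ and a finite measure $\lambda_0$ on $\Lambda$ with full support. Let $(\Omega,\Fc,\P)$ carry $W$, $\pi$ and a Poisson random measure $\theta$ with compensator $\lambda_0(da)dt$, all independent, and let $(\Fc_t)$ be their augmented filtration. The process $I$ starts at $\bar a$ and, at each atom $(s,a)$ of $\theta$, jumps to $a$. We put $X=X^I$.

Let $\Vc$ be the set of predictable fields $\nu_s(a)$ that are bounded and bounded away from zero. For $\nu\in\Vc$, let $\P^\nu$ be the equivalent probability under which $\theta$ has compensator $\nu_s(a)\lambda_0(da)ds$; see \cite[Section 4]{BCC}. Under $\P^\nu$, the triple $(W,\pi,I)$ is still a control system.

We denote by $\Mc$ the set of square-integrable martingales $\int_0^\cdot Z\,dW+\int_0^\cdot\int_UL\,\tilde\pi(ds\,dz)$. By the martingale representation theorem (\cite{TL}, \cite[Lemma 5.2]{BCC}), every square-integrable martingale null at $0$ is the sum of an element of $\Mc$ and a compensated integral with respect to $\theta$. We shall use two elementary facts. Elements of $\Mc$ and predictable c\`adl\`ag processes do not jump at the times of the atoms of $\theta$. An inequality between predictable fields that holds at all atoms of $\theta$ holds $ds\otimes d\P\otimes\lambda_0$-almost everywhere.

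Consider the following backward equation, in which the price process $\ell$ is one of the unknowns:
\begin{equation}\label{BSDE}
\begin{split}
Y_t=g(X)&+\int_t^T\Big(f_s(X,I_s)+\Phi_s(X,\ell_s)-\ell_s(I_s)\Big)ds+K_T-K_t\\
&-\int_t^T\!\!\int_\Lambda R_s(a)\,\theta(ds\,da)-(\mathsf M_T-\mathsf M_t).
\end{split}
\end{equation}

\begin{Definition}\label{D:sol}
Let \eqref{BSDE} hold on $[0,T]$ with $Y$ bounded, adapted and c\`adl\`ag, $\ell$ a price process, $R$ bounded and predictable, $\mathsf M\in\Mc$, and $K$ predictable and c\`adl\`ag. We call $Y$ a \textbf{supersolution} if $R\le0$ and $K$ is non-decreasing, and a \textbf{subsolution} if $R\ge0$ and $K$ is non-increasing. A \textbf{solution} is an adapted process $Y$ such that $\underline Y_t\le Y_t\le\overline Y_t$ a.s., for every $t$, every subsolution $\underline Y$ and every supersolution $\overline Y$.
\end{Definition}

\begin{Remark}{\rm
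If \eqref{PDE} had a smooth solution $v$, then $Y_t=v(t,X_t)$ would satisfy \eqref{BSDE} with $R=0$, $K=0$ and $\ell_s=(\partial_t+\Lc^\cdot)v+f$. So $\ell$ plays the role of the process $\Gamma$ in \cite{CSTV}. Some regularity of $\ell$ in time is indispensable, for otherwise $\ell_s(a)$, $a\ne I_s$, could be modified at will. If $\Phi=\max$, the term $\Phi(\ell_s)-\ell_s(I_s)$ is non-negative and can be absorbed in $K$. The supersolutions are then the bounded solutions to the BSDE with non-positive jumps of \cite{BCC}.\epR}
\end{Remark}

For a non-negative or bounded random variable $\xi$, write $\mathcal E_t(\xi)=\esssup_{\nu\in\Vc}\E^\nu[\xi|\Fc_t]$. The family on the right is directed upward and depends only on $\nu$ after time $t$. Hence
\begin{equation}\label{EE}
\E[\mathcal E_t(\xi)]\le\sup_{\nu\in\Vc}\E^\nu[\xi].
\end{equation}
The next lemma is the existence part of \cite[Theorem 5.1]{BCC}, with a more general gain.

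\begin{Lemma}\label{L:constr}
For every price process $\ell$, the processes $\mathcal E_t(G_t(I,\ell))$ and $-\mathcal E_t(-G_t(I,\ell))$ have versions which are, respectively, a supersolution and a subsolution.
\end{Lemma}
\textbf{Proof.}
The family $(\P^\nu)$ is stable under pasting. So $\mathcal E_t(G_0(I,\ell))$ has a bounded c\`adl\`ag version that is a supermartingale under every $\P^\nu$ (see \cite{FK}). By the Doob-Meyer decomposition and martingale representation under $\P$, it equals a constant plus $\mathsf M+\iint R\,d\theta-K$, with $K$ predictable. The field $R$ is bounded, being a jump size. The supermartingale property under $\P^\nu$ says that $K-\iint R\nu\,d\lambda_0\,ds$ is non-decreasing. Take $\nu=j1_{\{R>0\}}+j^{-1}1_{\{R\le0\}}$ and let $j\to\infty$. We find that $R\le0$ and that $K$ is non-decreasing. Subtracting the running gain up to time $t$ proves the first claim. The second is symmetric.
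\ep

\subsection{The penalized equation and the main result}

We extend $\Phi_t(x,\cdot)$ to $L^\infty(\lambda_0)$ in such a way that \eqref{agg} holds with $\esssup$ in place of $\max$, and that $\Phi_s(X,R_s)$ is progressive for bounded predictable $R$. Since $\lambda_0$ has full support, one such extension is $r\mapsto\inf_i\{\Phi_t(x,\chi_i)+\esssup(r-\chi_i)\}$. Any other will do. For $n\ge1$ we consider equation \eqref{intro_n}, that is,
\begin{equation}\label{BSDEn}
Y_t^n=g(X)+\int_t^T\Big(f_s(X,I_s)+\Phi_s(X,nR_s^n)\Big)ds-\int_t^T\!\!\int_\Lambda R^n_s(a)\,\theta(ds\,da)-(\mathsf M^n_T-\mathsf M^n_t).
\end{equation}

\begin{Lemma}\label{L:pen}
Equation \eqref{BSDEn} has a unique solution with $Y^n$ and $R^n$ bounded and $\mathsf M^n\in\Mc$. Suppose that a bounded process $\tilde Y$, with bounded jump field $\tilde R$, has the same dynamics on $[t',t'']$ up to an additional term $-d\tilde K$, with $\tilde K$ predictable and non-decreasing. Then
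\[
Y^n-\tilde Y\le\big\|(Y^n_{t''}-\tilde Y_{t''})^+\big\|_\infty\quad\text{on }[t',t''].
\]
The symmetric bound holds when $\tilde K$ is non-increasing.
\end{Lemma}
\textbf{Proof.}
Put $c_n=n+\lambda_0(\Lambda)$. On an interval of length $\delta$, with a bounded terminal value, freeze a bounded field $r$ in the driver $f+\Phi(nr)-\int r\,d\lambda_0$. Solve the resulting equation, written with the compensated measure, by martingale representation. The new field $R$ gives the jumps of $Y$ at the atoms of $\theta$. So two inputs $r,r'$ produce $\|R-R'\|_\infty\le2\|Y-Y'\|_\infty\le2c_n\delta\|r-r'\|_\infty$. For $\delta$ small this is a contraction, and existence and uniqueness follow by concatenation.

For the comparison, add a constant to $\tilde Y$ so that $D=Y^n-\tilde Y$ satisfies $D_{t''}\le0$. We may assume $c_n(t''-t')<1$, since the argument can be iterated. Let $\mu=\|\sup_{[t',t'']}D^+\|_\infty$. At each atom $(s,a)$ of $\theta$ we have $D_{s-}+R^n_s(a)-\tilde R_s(a)=D_s\le\mu$. Thus $R^n-\tilde R\le\mu-D_-$ almost everywhere, and
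\[
\Phi_s(X,nR^n_s)-\Phi_s(X,n\tilde R_s)\le n\mu\quad\text{on }\{D_{s-}>0\}.
\]
At an atom of $\theta$, the process $D^+$ decreases by at most $\mu$. The Tanaka-Meyer formula then gives, for $t\in[t',t'']$,
\[
0=D_{t''}^+\ \ge\ D_t^++\int_t^{t''}1_{\{D_{s-}>0\}}\,d(\mathsf M^n-\tilde{\mathsf M})_s-n\mu(t''-t)-\m u\,\theta\big((t,t'']\times\Lambda\big).
\]
Taking conditional expectations, we get $\mu\le c_n(t''-t')\mu$, so $\mu=0$.
\ep

\begin{Lemma}\label{L:squeeze}
If $\overline Y$ is a supersolution and $\underline Y$ a subsolution, there is a constant $C$, independent of $n$, such that $\underline Y-C/n\le Y^n\le\overline Y+C/n$ on $[0,T]$.
\end{Lemma}
\textbf{Proof.}
Let $R$ and $\ell$ be associated with $\overline Y$, and let $\ell^j$ be the value of $\ell$ on $[s_j,s_{j+1})$. On $[s_j,s_{j+1}]$, put $\tilde Y=\overline Y+\ell^j(I)/n$. This process has the same drift as $\overline Y$, and its jump field is
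\[
\tilde R_s(a)=R_s(a)+\frac{\ell^j(a)-\ell^j(I_{s-})}n .
\]
Since $R\le0$, we have
\[
\Phi_s(X,n\tilde R_s)\le\Phi_s(X,\ell^j)-\ell^j(I_{s-}).
\]
Absorbing the difference in $K$, we can apply Lemma \ref{L:pen}. It gives, on $[s_j,s_{j+1}]$,
\[
Y^n-\overline Y\le\big\|(Y^n-\overline Y)^+_{s_{j+1}}\big\|_\infty+\frac2n\sup|\ell| .
\]
Backward induction over the finitely many $j$ proves the upper bound. The lower bound is symmetric.
\ep

We can now prove our main result.

\begin{Theorem}\label{T:main}
Under assumption {\bf (A)}, equation \eqref{BSDE} has a solution $Y$, unique up to modification. For every $t\in[0,T]$,
\begin{equation}\label{FK}
Y_t\ =\ \essinf_{\overline Y\ {\rm supersolution}}\overline Y_t\ =\ \esssup_{\underline Y\ {\rm subsolution}}\underline Y_t\ =\ \lim_{n\to\infty}Y^n_t\qquad\P\text{-a.s.}
\end{equation}
In addition:
\begin{enumerate}
\item[\textup{(i)}] $Y$ depends on $\Phi$ only through the Hamiltonian \eqref{Ham};
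\item[\textup{(ii)}] the number $V(\Phi):=Y_0$ does not depend on $\lambda_0$ or $\bar a$;
\item[\textup{(iii)}] for every $\eps>0$ there exist price rules $\ell^\pm$ such that, on every control system,
\begin{equation}\label{dual}
\E\big[G_0(\alpha,\ell^+[\alpha])\big]\le V(\Phi)+\eps,\qquad\E\big[G_0(\alpha,\ell^-[\alpha])\big]\ge V(\Phi)-\eps .
\end{equation}
\end{enumerate}
\end{Theorem}
\textbf{Proof.}
The case $t=T$ is trivial, so let $t<T$. By Lemma \ref{L:squeeze}, every subsolution and every supersolution satisfy
\begin{equation}\label{order}
\underline Y_t\le\liminf_nY_t^n\le\limsup_nY_t^n\le\overline Y_t .
\end{equation}
Given $\eps>0$, take the rules of Theorem \ref{T:key}. Let $\overline Y$ and $\underline Y$ be the supersolution and the subsolution which Lemma \ref{L:constr} associates with $\ell^+[I]$ and $\ell^-[I]$. By (P2), the inequalities \eqref{key} hold under every $\P^\nu$, with the same random variables. Therefore
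\begin{equation}\label{gap}
\upsilon(\eta^I_t)-\mathcal E_t(e^I)\ \le\ \underline Y_t\ \le\ \overline Y_t\ \le\ \upsilon(\eta_t^I)+\mathcal E_t(e^I).
\end{equation}
By \eqref{EE}, $\E[\mathcal E_t(e^I)]\le\eps$, so $\E[\overline Y_t-\underline Y_t]\le2\eps$. As $\eps$ is arbitrary, \eqref{order} shows that $Y^n_t$ converges a.s., and that its limit equals both the essential infimum and the essential supremum in \eqref{FK}. This limit is thus the unique solution.

From \eqref{gap} we also get $\E|Y_t-\upsilon(\eta_t^I)|\le\eps$. Item (i) then follows from the last assertion of Theorem \ref{T:key}. For $t=0$ we have $|Y_0-\upsilon(0)|\le\eps$, and the constant $\upsilon(0)$ is unrelated to the randomization. This proves (ii). Together with \eqref{key}, it also gives \eqref{dual} with $2\eps$ in place of $\eps$.
\ep

\section{Zero-sum stochastic differential games}\label{S:games}

In this section $\Lambda=\Lambda_1\times\Lambda_2$, with $\Lambda_1,\Lambda_2$ compact. Player 1 chooses $a_1$ and maximizes; player 2 chooses $a_2$ and minimizes. We write $\xi^\alpha=g(X^\alpha)+\int_0^Tf_s(X^\alpha,\alpha_s)ds$ and introduce the aggregators
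\[
\Phi^-(\ell)=\max_{a_1}\min_{a_2}\ell(a_1,a_2),\qquad\Phi^+(\ell)=\min_{a_2}\max_{a_1}\ell(a_1,a_2).
\]

\subsection{Representation of the lower and upper values}

Fix a filtered space carrying $W$ and $\pi$, and let $\mathcal A_i$ be the set of progressive $\Lambda_i$-valued processes on it. A \emph{strategy} of player 2 is a map $\beta\colon\mathcal A_1\to\mathcal A_2$ such that, for every $t$, controls that agree a.e.\ on $[0,t]\times\Omega$ have images that agree a.e.\ on $[0,t]\times\Omega$. Strategies $\beta'$ of player 1 are defined symmetrically. As in \cite{FS}, the lower and upper values are
\[
V^-=\inf_\beta\sup_{\alpha^1}\E\big[\xi^{(\alpha^1,\beta(\alpha^1))}\big],\qquad V^+=\sup_{\beta'}\inf_{\alpha^2}\E\big[\xi^{(\beta'(\alpha^2),\alpha^2)}\big].
\]
\emph{Isaacs' condition} means that $\Phi^-$ and $\Phi^+$ have the same Hamiltonian \eqref{Ham}.

\begin{Theorem}\label{T:game}
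Under assumption {\bf (A)}, we have $V^-=V(\Phi^-)$ and $V^+=V(\Phi^+)$. In particular, if $\lambda_0$ is a product measure, then $V^-=\lim_nY_0^n$, where $Y^n$ solves \eqref{BSDEn} with driver
\[
f_s(X,I_s)+n\,\esssup_{a_1}\,\essinf_{a_2}R_s^n(a_1,a_2).
\]
Under Isaacs' condition, $V^-=V^+$.
\end{Theorem}
\textbf{Proof.}
Take $\ell^\pm$ as in \eqref{dual}, for $\Phi=\Phi^-$.

\smallskip
\emph{Proof of the inequality $V^-\le V(\Phi^-)$.} For each of the finitely many values $\ell$ of the rule $\ell^+$, choose a Borel map $\mathsf b^\ell\colon\Lambda_1\to\Lambda_2$ such that $\mathsf b^\ell(a_1)$ minimizes $\ell(a_1,\cdot)$. Given $\alpha^1$, property (P1) allows us to define $\alpha=(\alpha^1,\alpha^2)$, one interval at a time, by $\alpha^2_s=\mathsf b^{\ell_s^+[\alpha]}(\alpha^1_s)$. The map $\alpha^1\mapsto\alpha^2$ is a strategy. By construction $\ell^+_s(\alpha_s)\le\Phi^-(\ell_s^+)$. Hence $\E[\xi^\alpha]\le\E[G_0(\alpha,\ell^+[\alpha])]\le V(\Phi^-)+\eps$.

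\smallskip
\emph{Proof of the inequality $V^-\ge V(\Phi^-)$.} For each value $\ell$ of $\ell^-$, choose $\mathsf a^\ell\in\Lambda_1$ with $\ell(\mathsf a^\ell,\cdot)\ge\Phi^-(\ell)$. Let $\beta$ be any strategy. If $\alpha^1$ is defined on $[0,s_j)$, then $\beta(\alpha^1)$ is determined on $[0,s_j)$. By (P1), so is the price $\ell$ on $[s_j,s_{j+1})$, and we set $\alpha^1=\mathsf a^\ell$ on that interval. The resulting control $\alpha=(\alpha^1,\beta(\alpha^1))$ satisfies $\E[\xi^\alpha]\ge\E[G_0(\alpha,\ell^-[\alpha])]\ge V(\Phi^-)-\eps$.

\smallskip
The proof for $V^+$ is symmetric. The last assertion follows from Theorem \ref{T:main}-(i).
\ep

\subsection{Separate randomization of the two players}

Let $\lambda_1,\lambda_2$ be finite measures with full support on $\Lambda_1,\Lambda_2$. We now replace $\theta$ by two independent Poisson random measures $\theta^i$, with compensators $\lambda_i(da_i)dt$. Each of them drives one component of $I=(I^1,I^2)$, and again $X=X^I$. Write $r^+$ and $r^-$ for the positive and negative parts of $r$. For $n,m>0$, the two-player version of the penalized equation of \cite{BCC} is
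\begin{equation}\label{BSDEnm}
\begin{split}
Y_t^{n,m}=g(X)&+\int_t^T\Big(f_s(X,I_s)+n\int_{\Lambda_1}(R^1_s)^+d\lambda_1-m\int_{\Lambda_2}(R_s^2)^-d\lambda_2\Big)ds\\
&-\sum_{i=1,2}\int_t^T\!\!\int_{\Lambda_i}R^i_s(a_i)\,\theta^i(ds\,da_i)-(\mathsf M_T-\mathsf M_t).
\end{split}
\end{equation}
Its driver is Lipschitz, so it has a unique square-integrable solution \cite{TL}. For predictable $0\le\nu^1\le n$ and $0\le\nu^2\le m$, let $\P^{\nu^1,\nu^2}\ll\P$ multiply the intensity of $\theta^i$ by $\nu^i$. Put $\hat\nu^1=n1_{\{R^1>0\}}$ and $\hat\nu^2=m1_{\{R^2<0\}}$. Taking expectations in \eqref{BSDEnm}, we obtain for all such $\nu^1,\nu^2$
\begin{equation}\label{saddle}
\E^{\nu^1,\hat\nu^2}[\xi^I]\ \le\ Y_0^{n,m}\ \le\ \E^{\hat\nu^1,\nu^2}[\xi^I].
\end{equation}
So $Y_0^{n,m}$ is the value of a game of intensities, which has a saddle point. In particular, it is non-decreasing in $n$ and non-increasing in $m$.

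For a bounded Borel function $w$ on $\Lambda$, set
\[
\Gc_{n,m}w(a)=n\int\big(w(a_1',a_2)-w(a)\big)^+\lambda_1(da_1')-m\int\big(w(a_1,a_2')-w(a)\big)^-\lambda_2(da_2').
\]
Define $\Phi^0=\Phi^-$, $\Phi^\infty=\Phi^+$, and
\begin{equation}\label{Phik}
\Phi^\kappa(\ell)=\inf_w\,\sup_\Lambda\big(\ell+\Gc_{\kappa,1}w\big),\qquad0<\kappa<\infty .
\end{equation}
Looking at points where $w$ approaches its infimum, we see that $\Phi^\kappa(\ell)\ge\min\ell$. Hence $\Phi^\kappa$ is finite, and it is clearly an aggregator. Formula \eqref{Phik} is the ergodic constant of the game with payoff $\ell$ in which the players receive proposals of new actions at rates $\kappa\lambda_1$ and $\lambda_2$.

\begin{Lemma}\label{L:cell}
Let $n,m\to\infty$ with $n/m\to\kappa\in[0,\infty]$. For every $\ell\in C(\Lambda)$ and $\eps>0$ there exist bounded Borel functions $w_{n,m}^\pm$, tending uniformly to $0$, such that eventually
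\[
\ell+\Gc_{n,m}w^+_{n,m}\le\Phi^\kappa(\ell)+\eps,\qquad\ell+\Gc_{n,m}w^-_{n,m}\ge\Phi^\kappa(\ell)-\eps .
\]
\end{Lemma}
\textbf{Proof.}
\emph{The case $0<\kappa<\infty$.} For fixed $w$, we have $\Gc_{n,m}(w/m)\to\Gc_{\kappa,1}w$ uniformly. So $w^+_{n,m}$ is provided by \eqref{Phik}. To find $w^-_{n,m}$, partition $\Lambda_1$ and $\Lambda_2$ into finitely many small Borel cells of positive measure. Choose $\ell'$, constant on products of cells, with $|\ell-\ell'|\le\eps/3$.

On the finite-dimensional space of such functions, the map $w\mapsto(\ell'+\Gc_{\kappa,1}w+Cw)/(\delta+C)$ is a contraction for $\delta>0$ and $C$ large. Its fixed point satisfies $\delta w_\delta=\ell'+\Gc_{\kappa,1}w_\delta$. By the maximum principle $\delta|w_\delta|\le\|\ell'\|_\infty$, so $|\Gc_{\kappa,1}w_\delta|\le2\|\ell'\|_\infty$. At a maximum point $a$ of $w_\delta$ the first integral in $\Gc_{\kappa,1}w_\delta$ vanishes, whence $w_\delta(a_1,\cdot)\ge\max w_\delta-C$. At a minimum point $a'$ the second one vanishes, whence $w_\delta(\cdot,a_2')\le\min w_\delta+C$. Evaluating at $(a_1,a_2')$, we see that the oscillation of $w_\delta$ is bounded as $\delta\to0$.

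Along a subsequence, $w_\delta-\min w_\delta\to w$ and $\delta w_\delta\to c$, a constant, with $\ell'+\Gc_{\kappa,1}w=c$. Then $\Phi^\kappa(\ell)\le c+\eps/3$ and $\ell+\Gc_{\kappa,1}w\ge\Phi^\kappa(\ell)-2\eps/3$. We take $w^-_{n,m}=w/m$.

\smallskip
\emph{The case $\kappa=0$.} Write $\underline\ell(a_1)=\min_{a_2}\ell(a_1,a_2)$. By uniform continuity, compactness and full support, there is $c>0$ such that $\lambda_2\{\ell(a_1,\cdot)\le\underline\ell(a_1)+\eps/2\}\ge c$ for all $a_1$. With $w^+_{n,m}=\ell/(cm)$ we get
\[
\ell+\Gc_{n,m}w^+_{n,m}\le\ell-(\ell-\underline\ell-\eps/2)^++Cn/m\le\Phi^-(\ell)+\eps/2+Cn/m .
\]
Next, let $O$ be the non-empty open set $\{\underline\ell>\Phi^-(\ell)-\eps\}$, and take $w^-_{n,m}(a)=2\|\ell\|_\infty1_O(a_1)/(n\lambda_1(O))$. Then $\Gc_{n,m}w^-_{n,m}$ equals $0$ for $a_1\in O$ and $2\|\ell\|_\infty$ otherwise, which gives the lower bound. The case $\kappa=\infty$ is symmetric.
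\ep

\begin{Theorem}\label{T:double}
Under assumption {\bf (A)}, for every $\kappa\in[0,\infty]$,
\[
Y_0^{n,m}\longrightarrow V^\kappa:=V(\Phi^\kappa)\qquad\text{as }n,m\to\infty\text{ with }n/m\to\kappa .
\]
The map $\kappa\mapsto V^\kappa$ is continuous and non-decreasing, with $V^0=V^-$ and $V^\infty=V^+$. In particular,
\[
\lim_{n\to\infty}\lim_{m\to\infty}Y_0^{n,m}=V^-,\qquad\lim_{m\to\infty}\lim_{n\to\infty}Y_0^{n,m}=V^+ ,
\]
and the set of limit points of $Y_0^{n,m}$ as $n,m\to\infty$ is exactly $[V^-,V^+]$. The unrestricted double limit exists if and only if the game has a value.
\end{Theorem}
\textbf{Proof.}
Take $\ell^+$ as in \eqref{dual}, for $\Phi=\Phi^\kappa$, and write $\ell^j$ for the value of $\ell^+[I]$ on $[s_j,s_{j+1})$. Let $w^j$ be the function $w^+_{n,m}$ associated with $\ell^j$ by Lemma \ref{L:cell}. Since the rule takes finitely many values, $\sup|w^j|\to0$. On $(s_j,s_{j+1}]$ define
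\[
\nu^2_s(a_2)=m\,1_{\{w^j(I^1_{s-},a_2)<w^j(I_{s-})\}},
\]
and let $\hat\E$ be the expectation under $\P^{\hat\nu^1,\nu^2}$. Under this probability, the compensator of $w^j(I)$ has density at most $\Gc_{n,m}w^j(I_s)$. Hence, for $n,m$ large,
\[
-2\sup|w^j|\le\hat\E\big[w^j(I_{s_{j+1}})-w^j(I_{s_j})\big]\le\hat\E\int_{s_j}^{s_{j+1}}\big(\Phi^\kappa(\ell^j)+\eps-\ell^j(I_s)\big)ds .
\]
Sum over $j$, and use \eqref{saddle}, (P2) and \eqref{dual}. We obtain
\[
Y_0^{n,m}\le\hat\E[\xi^I]\le\hat\E\big[G_0(I,\ell^+[I])\big]+\eps T+o(1)\le V^\kappa+\eps(1+T)+o(1).
\]
The lower bound is obtained in the same way from $\ell^-$, $w^-_{n,m}$ and $\hat\nu^2$.

The values at $\kappa=0$ and $\kappa=\infty$ are given by Theorem \ref{T:game}. Monotonicity in $\kappa$, and the existence of the inner limits, follow from the monotonicity of $Y_0^{n,m}$. Since convergence holds along \emph{every} sequence with $n/m\to\kappa$, a diagonal argument gives continuity in $\kappa$ and identifies the iterated limits. The remaining assertions follow from the compactness of $[0,\infty]$.
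\ep

\begin{Remark}{\rm
Let $\Lambda_i=\{0,1\}$ with counting measure, $f=1_{\{a_1=a_2\}}$ and $g=0$. Player 1 restores the match at rate $n$, and player 2 breaks it at rate $m$. So $V^\kappa=T\kappa/(1+\kappa)$, and the dependence on $\kappa$ is genuine.\epR}
\end{Remark}

\begin{Remark}\label{R:compact}{\rm
Let $\Lambda_1=[-1,1]$ with Lebesgue measure, $\Lambda_2=\mathbb N$, $f=(1-a_2|a_1|)^+$, $g=0$ and $\bar a_1\ne0$. Player 1 secures $V^-=T$ by playing $0$. In the randomized game, player 2 can wait for an action $a_2\ge k$ and keep it. For $k>1/|\bar a_1|$ this gives $0\le\lim_mY_0^{n,m}\le2nT^2/k$. Hence $\lim_mY^{n,m}_0=0$ for every $n$. So, in contrast with \cite{BCC}, general Borel action spaces cannot be allowed in Theorem \ref{T:double}.\epR}
\end{Remark}

\section{Fully nonlinear equations: the Markovian case}\label{S:Markov}

We return to the setting of Section \ref{S:BSDE}, and assume that the original data satisfy {\bf (A$_{\rm F}$)} on $[0,T]$. The terminal reward is $\varphi(X_T)$, with $\varphi$ bounded and Lipschitz. These conditions imply {\bf (A)}.

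\begin{Theorem}\label{T:Markov}
Let $u\in\Uc$ be the unique viscosity solution to \eqref{PDEfd} on $[0,T]$. Then, for every $t\in[0,T]$,
\[
u(t,X_t)=Y_t=\lim_{n\to\infty}Y_t^n\qquad\P\text{-a.s.}
\]
\end{Theorem}
\textbf{Proof.}
Let $t<T$. Apply Proposition \ref{P:fd} on $[t,T]$ with $\eta=X$, under each $\P^\nu$, taking prices equal to $0$ before $t$. Lemma \ref{L:constr} then provides a supersolution and a subsolution with
\[
u(t,X_t)-r_J(X_t)\le\underline Y_t\le Y_t\le\overline Y_t\le u(t,X_t)+r_J(X_t).
\]
Let $J\to\infty$.
\ep

With $\Phi=\Phi^\pm$ this is a Feynman-Kac formula for Isaacs equations. With $\Phi=\Phi^\kappa$ it identifies the equation solved by the limit in Theorem \ref{T:double}. We finally show that no game structure has to be given in advance.

Let $F(t,x,p,M)$ be a real function on $[0,T]\times\R^d\times\R^d\times\mathbb S^d$, where $\mathbb S^d$ is the space of symmetric matrices with the Euclidean norm. Assume that $F$ is non-decreasing in $M$, $C_0$-Lipschitz in each of $x,p,M$, and continuous in $t$ uniformly in the other variables, and that $F(\cdot,\cdot,0,0)$ is bounded. Let
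\[
\Lambda=\big\{a=(\mathsf b,\varsigma)\in\R^d\times\R^{d\times d}:\ |\mathsf b|\le C_0,\ \varsigma\varsigma^*\le2C_0\,{\rm Id}\big\}.
\]
The forward process is $dX_t=\mathsf b_t\,dt+\varsigma_t\,dW_t$, where $(\mathsf b_t,\varsigma_t)=I_t$ is resampled at Poisson times. It depends on $F$ only through $C_0$. For $r\in L^\infty(\lambda_0)$, define
\begin{equation}\label{PhiF}
\Phi_t(x,r)=\inf_{p,M}\Big\{F(t,x,p,M)+\esssup_{(\mathsf b,\varsigma)\in\Lambda}\Big(r(\mathsf b,\varsigma)-\mathsf b\cdot p-\tfrac12\Tr(\varsigma\varsigma^*M)\Big)\Big\}.
\end{equation}

\begin{Corollary}\label{C:allF}
Let $\varphi$ be bounded and Lipschitz. The equation
\[
\partial_tu+F(t,x,Du,D^2u)=0,\qquad u(T,\cdot)=\varphi,
\]
has a unique viscosity solution $u\in\Uc$, and $u(t,X_t)=\lim_nY_t^n$ a.s.\ for every $t$, where
\[
Y_t^n=\varphi(X_T)+\int_t^T\Phi_s(X_s,nR_s^n)\,ds-\int_t^TZ^n_s\,dW_s-\int_t^T\!\!\int_\Lambda R_s^n(a)\,\theta(ds\,da).
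\]
\end{Corollary}
\textbf{Proof.}
Put $\ell_{p,M}(\mathsf b,\varsigma)=\mathsf b\cdot p+\frac12\Tr(\varsigma\varsigma^*M)$. By monotonicity and the Lipschitz bound,
\[
F(t,x,p',M')-F(t,x,p,M)\le C_0|p'-p|+C_0\Tr\big((M'-M)^+\big)=\max_\Lambda(\ell_{p',M'}-\ell_{p,M}).
\]
So for $r=\ell_{p',M'}$ the infimum in \eqref{PhiF} is attained at $(p',M')$, and $\Phi_t(x,\ell_{p',M'})=F(t,x,p',M')$. In particular $\Phi_t(x,0)$ is bounded. By its form, $\Phi$ satisfies \eqref{agg} and inherits the regularity of $F$ in $(t,x)$. Thus {\bf (A$_{\rm F}$)} holds with $f=0$ and $\gamma=0$, and \eqref{PDEfd} is the equation in the statement. We conclude by Theorem \ref{T:Markov}.
\ep

\begin{Remark}\label{R:semi}{\rm
The solution $Y$ need not be a semimartingale, even for a game satisfying Isaacs' condition. Take $d=1$, $x_0=0$, $\Lambda=\{0,1\}^2$, $\sigma(a)=a_1a_2$, $b=f=\gamma=0$ and $\Phi=\Phi^-$. Both the lower and the upper Hamiltonian vanish identically, so Theorem \ref{T:Markov} gives $Y_t=\varphi(X_t)$. By uniform approximation and Lemma \ref{L:pen}, this remains true for $\varphi(x)=|x|^{1/2}\wedge1$. Now $X$ is a non-zero continuous martingale starting from $0$, so $\varphi(X)$ is not a semimartingale \cite[Theorem IV.71]{Pr}. Consequently $Y$ cannot satisfy any single equation with a finite variation term, as it does in the convex case. This is why the solution in Definition \ref{D:sol} is described by two-sided bounds.\epR}
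\end{Remark}

\end{document}
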